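# A short proof that minimal edge dominating sets can be listed with polynomial delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golovach, Heggernes, Kratsch and Villanger proved that the minimal edge dominating sets of a graph can be listed in incremental polynomial time. We give a self-contained one-page proof, with delay $O(m^2\Delta)$ for a graph with $m$ edges and maximum degree $\Delta$. It rests on one short lemma, which compares two solutions first by the vertices they cover and only then by their edges. A separate argument gives the same delay in linear space.

## 1. Results and previous work

Let $G=(V,E)$ be a simple graph with $m\ge1$ edges, maximum degree $\Delta$ and, without loss of generality, no isolated vertices. For $X\subseteq E$, let $V(X)$ be the set of ends of edges of $X$. We say that $X$ *covers* these vertices. The set $X$ *dominates* an edge if it covers an end of that edge, and $X$ is *dominating* if it dominates every edge. A *solution* is an inclusion-minimal dominating set of edges.

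The *delay* of a listing algorithm bounds the time before the first output, between consecutive outputs, and after the last output.

**Theorem 1.** *The solutions of $G$ can be listed without repetition with delay $O(m^2\Delta)$.*

### Previous work

Write $\ell$ for the number of solutions listed so far and $L$ for their total number.

- Golovach, Heggernes, Kratsch and Villanger [1] obtained delay $O(m^5\ell)$ and total time $O(m^4L^2)$ by their flipping method. A further argument gave $O(m^4\ell)$ and $O(m^4L)$ for bipartite graphs. The proofs use maximal independent set enumeration and a case analysis of forbidden subgraphs of line graphs.
- Kanté, Limouzy, Mary and Nourine [2] independently obtained incremental polynomial time, through dualization of hypergraphs of bounded conformality. Mary [5] gives a recent proof of that dualization result.
- Kanté, Limouzy, Mary, Nourine and Uno [3] obtained polynomial delay and polynomial space. They modify Berge's algorithm and add a second parent relation to get around an NP-complete subproblem.
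- The simplest previous proof I know is that of Kobayashi, Kurita and Wasa [4, §6.1]. They obtain polynomial delay by searching a graph on the solutions, and measure progress towards a target solution in edges. When a local exchange fails, they move to a specially constructed "type-II" neighbour, and then follow a further path of local exchanges to make progress. Their argument also controls the weights of the solutions visited, which ours does not.

### What is new

Polynomial delay is thus known, and the contribution here is the proof. Searching a graph of solutions is a standard technique [6, 7], and our local exchange is that of [4]. The new ingredient is to measure progress *in vertices first*. This removes the main steps of the earlier argument.

- When the local exchange fails, no particular neighbour has to be constructed. Any solution inside a certain induced subgraph will do.
- A single move always makes progress, so there is no detour to analyse.
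- The connectivity proof uses no private edges and no structure of solutions. It uses minimality only to say that one solution cannot contain another.

Section 2 is the complete proof of Theorem 1 and relies on no outside result. Since $\Delta\le m$, it gives delay $O(m^3)$ and total time $O(m^3L)$. This implies all four bounds of [1] quoted above. The line-graph formulations in [1] follow at the end of that section.

The rest of the paper is not needed for Theorem 1. Section 3 gives a short proof of the polynomial-space theorem of [3], in the following form.

**Theorem 2.** *The solutions of $G$ can be listed without repetition with delay $O(m^2\Delta)$, using $O(m)$ words of memory.*

The appendix proves the remaining theorem of [1], on graphs of large girth.

## 2. Proof of Theorem 1

We write $X+e$ and $X-e$ for adding and removing one element, and $N(v)$ for the set of neighbours of $v$. For a dominating set $Z$, let $\operatorname{prune}(Z)$ be any solution contained in $Z$.

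### Moves

A *tuple* of a solution $X$ is a quadruple $(u,v,e,f)$ in which $uv\in X$, $e$ is an edge at $u$, and $f$ is either an edge at $v$ or equal to $e$. Given a tuple, put

$$
K=X-uv+e+f,\qquad
Z=\begin{cases}
K&\text{if $K$ is dominating,}\\
\text{the edge set of } G[\,V(K)\cup N(v)\,]&\text{otherwise.}
\end{cases}
$$

If $Z$ is dominating, there is a *move* from $X$ to $\operatorname{prune}(Z)$.

**Lemma 3.** *Every solution $Y$ can be reached from every solution $X$ by moves.*

*Proof.* It suffices to show that, if $X\ne Y$, some move lexicographically decreases the pair

$$\bigl(\,|V(X)\setminus V(Y)|,\ \ |X\setminus Y|\,\bigr).$$

Since $Y$ is minimal, there is an edge $uv\in X\setminus Y$. Since $Y$ dominates it, we may name its ends so that $Y$ has an edge $e$ at $u$. Let $f$ be an edge of $Y$ at $v$ if there is one, and let $f=e$ otherwise. For this tuple,

$$V(X)-v\ \subseteq\ V(K)\ \subseteq\ V(X)\cup V(Y).\tag{1}$$

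If $K$ is dominating, the move does not increase the first coordinate, and it decreases the second.

Otherwise $v\notin V(K)$, by (1). By the choice of $f$ we have $v\notin V(Y)$, and hence $N(v)\subseteq V(Y)$. Thus $V(Z)\subseteq (V(X)-v)\cup V(Y)$. So the move decreases the first coordinate, provided that $Z$ is dominating.

To see that it is, note that $K\subseteq Z$, and take an edge not dominated by $K$. By (1), it has the form $vw$ with $w\notin V(X)$. The set $Y$ dominates it by some edge $wz$ with $z\ne v$. Since $X$ dominates $wz$, we have $z\in V(X)-v\subseteq V(K)$. Hence $wz\in Z$, so $Z$ dominates $vw$. ∎

### The algorithm

Run breadth-first search along moves, starting from $\operatorname{prune}(E)$, and output each solution when it leaves the queue. By Lemma 3, every solution is output exactly once. Store the discovered solutions in a binary trie of characteristic vectors, so that a lookup or insertion takes $O(m)$ time.

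Between two outputs we process the tuples of one solution. It remains to check that there are $O(m\Delta)$ tuples and that each takes $O(m)$ time.

*Number of tuples.* By minimality, every edge of $X$ has an end covered by no other edge of $X$. These ends are distinct, so

$$\sum_{uv\in X}\deg(u)\deg(v)\le\Delta\sum_{w\in V}\deg(w)=2m\Delta.$$

Hence $X$ has $O(m\Delta)$ tuples.

*Time per tuple.* Forming and testing $K$ and $Z$ takes $O(m)$ time. To prune $Z$, scan its edges once in a fixed order, and delete an edge whenever the remaining set is dominating. An edge that is needed stays needed, so the result is minimal.

During the scan, keep for each vertex the number of edges covering it, and a flag saying whether it has an uncovered neighbour. Deleting $ab$ destroys domination exactly when it uncovers both $a$ and $b$, or uncovers a flagged vertex. This is a constant-time test. Each vertex becomes uncovered at most once, and we then flag its neighbours. So pruning takes $O(m)$ time, and Theorem 1 follows. ∎

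### The line-graph formulation

**Corollary 4.** *The minimal (vertex) dominating sets of a line graph $H$ with $p$ vertices and $q\ge1$ edges can be listed with delay $O(p^2q)$, and hence in total time $O(p^2qL)$.*

*Proof.* Given a line graph $H$, one can compute in linear time a graph $G$ whose line graph is $H$ [11]. The minimal dominating sets of $H$ are the solutions of $G$. Here $m=p$. Also $\Delta\le q+1$, because the edges at a vertex of $G$ form a clique of $H$. Apply Theorem 1. ∎

Theorem 1 and Corollary 4 imply Theorems 2 and 3 and Corollaries 1 and 2 of [1], with all their stated time bounds.

## 3. Linear space: proof of Theorem 2

We arrange the solutions in a tree and traverse it by reverse search [8]. The three rules defining the tree adapt the slides of [3], the flips of [1], and the exchange step for maximal independent sets of [9].

Identify $V$ with $\{1,\dots,n\}$, and use the pruning procedure of Section 2. The solutions that are matchings are exactly the maximal matchings. Fix one of them, $M$, as the root.

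### Leaves

Let $Y$ be a solution. By minimality, every $g\in Y$ has a *private edge*: an edge of $G$, possibly $g$ itself, that $Y-g$ does not dominate. Call a vertex $w$ a *leaf* if it lies on exactly one edge $wa$ of $Y$, and $a$ lies on at least two. We use the following fact.

> **(F)** If $g\in Y$ meets another edge of $Y$, then every private edge of $g$ joins a leaf on $g$ to an uncovered vertex.

Indeed, write $g=wa$, where $a$ lies on another edge of $Y$. A private edge of $g$ meets $g$ and avoids $a$, so it is $wz$ with $z\notin g$. Neither $w$ nor $z$ is covered by $Y-g$, which proves (F).

In particular, every leaf has an uncovered neighbour, and a solution without leaves is a matching.

### The parent

The *parent* $X$ of a solution $Y\ne M$ is given by the first applicable rule below. All choices are made by a fixed order.

1. **Slide.** Some leaf $u$, with edge $e=ua\in Y$, has a covered neighbour $v<a$. Put $X=\operatorname{prune}(Y-e+uv)$.
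2. **Flip.** There is a leaf $u$, with edge $e\in Y$. Choose an uncovered neighbour $v$ of $u$, and put $X=\operatorname{prune}(Y-e+uv)$.
3. **Exchange.** $Y$ is a maximal matching. Choose $uv\in M\setminus Y$, with its ends named so that $Y$ has an edge $e$ at $u$. Let $f$ be the edge of $Y$ at $v$, or $f=e$ if there is none. Extend $Y-e-f+uv$ greedily to a maximal matching $X$.

**Lemma 5.** *Repeatedly taking parents leads from every solution to $M$.*

*Proof.* Consider the pair of nonnegative integers

$$\Bigl(2|Y|-|V(Y)|,\ \sum_{ij\in Y}(i+j)\Bigr).$$

Deleting an edge increases neither coordinate. In rules 1 and 2, the set $Y-e+uv$ has $|Y|$ edges and covers exactly $V(Y)+v$. So a slide decreases the second coordinate without increasing the first, and a flip decreases the first. We therefore reach a matching.

From then on only rule 3 applies. It increases $|Y\cap M|$, because $e$ and $f$ meet $uv\in M$ and so are not in $M$. ∎

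### Recovering a solution from its parent

Let $c_v(w)$ be the least neighbour of $w$ other than $v$. For a tuple $(u,v,e,f)$ of $X$, define

$$
\begin{aligned}
C_1&=X-uv+e+f,\\
C_2&=(X-uv+e)\cup\{\,w\,c_v(w): w\in N(v)\setminus V(X)\,\},\\
C_3&=\{\,g\in X: g\text{ meets neither $e$ nor $f$}\,\}+e+f.
\end{aligned}
$$

We leave $C_2$ undefined if a required $c_v(w)$ does not exist.

**Lemma 6.** *If $X$ is the parent of $Y$ by rule $i$, then $Y=C_i$ for some tuple of $X$.*

*Proof.* Take $u,v,e$, and in rule 3 also $f$, from the rule.

*Exchange.* The matching $X$ contains $Y-e-f$, whose edges meet neither $e$ nor $f$. Every other edge of $X$ is dominated by $Y$ but not by $Y-e-f$, so it meets $e$ or $f$. Thus $Y=C_3$.

In the other two rules, $Y-e$ is not dominating, so pruning keeps $uv$. Hence $Y=(X-uv+e)\cup R$, where $R\subseteq Y-e$ is the set of pruned edges.

Let $g\in R$, and let $h$ be a private edge of $g$ in $Y$. Since $X\subseteq Y-g+uv$ dominates $h$, the edge $h$ meets $uv$. It avoids $u$, because $e\in Y-g$ covers $u$. Therefore

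$$\text{every private edge of every $g\in R$ contains $v$.}\tag{2}$$

*Slide.* Here $Y$ covers $v$. By (2), any $g\in R$ is the only edge of $Y$ at $v$. So $R$ is empty or consists of one edge at $v$. Taking $f=e$ or $f$ equal to that edge, respectively, gives $Y=C_1$.

*Flip.* Here $Y$ does not cover $v$. Let $g\in R$. By (2), $g$ is not its own private edge, so it meets another edge of $Y$. By (F) and (2), $g=wc$ for a leaf $w\in N(v)$. The only edge of $Y-e+uv$ at $w$ is $g$, so $w\notin V(X)$. Consequently

$$N(w)\subseteq V(X)\subseteq V(Y)+v.$$

Since no slide applies to $Y$, it follows that $c=c_v(w)$.

Conversely, let $w\in N(v)\setminus V(X)$. Then $w\in V(Y)\subseteq V(X\cup R)$, so $w$ lies on an edge of $R$. It is the leaf of that edge, because we have just seen that the other end is covered by $X$. Hence $R=\{w\,c_v(w):w\in N(v)\setminus V(X)\}$, and $Y=C_2$ with $f=e$. ∎

### The traversal

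Call the quintuple $(i,u,v,e,f)$ constructed in this proof the *label* of $Y$. The parent and the label of $Y$ can be computed in $O(m)$ time.

To find the children of $X$, scan the $O(m\Delta)$ possible labels in a fixed order. Accept $C_i$ if it is a solution other than $M$, its parent is $X$, and its label is the current one. Each test takes $O(m)$ time. By Lemma 6, each child is accepted exactly once.

By Lemma 5, a depth-first traversal from $M$ visits every solution. It needs no stack: on leaving $Y$, recompute its parent and label, and resume the parent's scan after that label. So the space used is $O(m)$.

To bound the delay, use alternating output [10]. Keep one bit for the parity of the depth. Output a node of even depth on entering it, and a node of odd depth on leaving it. The only events without output are entering an odd node and leaving an even node. Unless the traversal ends, the next event after either of these is entering an even node or leaving an odd node, and so produces an output. Consecutive events are separated by at most one scan, which takes $O(m^2\Delta)$ time. This proves Theorem 2. ∎

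## Appendix: graphs of large girth

Theorem 4 of [1] lists the minimal vertex dominating sets of an $n$-vertex graph of girth at least 7 with delay $O(n^2m\ell^2)$ and total time $O(n^2mL^2)$. The standard scheme of [6, 7] gives these bounds directly, even for girth at least 5.

Start from any minimal dominating set, and output each set when it is first found. For each set $X$ found, each $x\in X$ and each $u\in N(x)$, put $K=X-x+u$. The vertices $y_1,\dots,y_k$ not dominated by $K$ are neighbours of $x$. The sets $A_i=N(y_i)+y_i-x$ are disjoint from $K$. They are also pairwise disjoint, as there are no cycles of length 3 or 4.

For every choice of $z_1\in A_1,\dots,z_k\in A_k$ (one empty choice if $k=0$), reduce $K\cup\{z_1,\dots,z_k\}$ to a minimal dominating set $X'$. This takes $O(n+m)$ time if we keep the number of dominators of each vertex. Since $X'$ dominates $y_i$, it meets $A_i$ exactly in $z_i$. So different choices give different sets.

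Let $Y\ne X$ be a minimal dominating set, and take $x\in X\setminus Y$. Then $Y$ contains a neighbour $u$ of $x$, and a vertex $z_i$ of each resulting $A_i$. These choices give $|X'\setminus Y|<|X\setminus Y|$. Hence every minimal dominating set is found.

While only $\ell$ sets have been found, we have handled at most $\ell$ sets $X$, at most $2m$ pairs $(x,u)$ for each set, and at most $\ell+1$ choices for each pair. The time spent so far is therefore $O(m(n+m)\ell^2)=O(n^2m\ell^2)$, which gives both bounds. ∎

## References

1. P. A. Golovach, P. Heggernes, D. Kratsch, Y. Villanger. *Generating all minimal edge dominating sets with incremental-polynomial delay.* arXiv:1208.5345, 2012. Theorem numbers refer to this version. Journal version: *An incremental polynomial time algorithm to enumerate all minimal edge dominating sets*, Algorithmica 72 (2015).
2. M. M. Kanté, V. Limouzy, A. Mary, L. Nourine. *On the neighbourhood Helly of some graph classes and applications to the enumeration of minimal dominating sets.* ISAAC 2012.
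3. M. M. Kanté, V. Limouzy, A. Mary, L. Nourine, T. Uno. *Polynomial delay algorithm for listing minimal edge dominating sets in graphs.* WADS 2015; arXiv:1404.3501.
4. Y. Kobayashi, K. Kurita, K. Wasa. *Efficient constant-factor approximate enumeration of minimal subsets for monotone properties with weight constraints.* arXiv:2009.08830.
5. A. Mary. *Enumeration of minimal transversals of hypergraphs of bounded VC-dimension.* arXiv:2407.00694.
6. B. Schwikowski, E. Speckenmeyer. *On enumerating all minimal solutions of feedback problems.* Discrete Applied Mathematics 117 (2002).
7. S. Cohen, B. Kimelfeld, Y. Sagiv. *Generating all maximal induced subgraphs for hereditary and connected-hereditary graph properties.* Journal of Computer and System Sciences 74 (2008).
8. D. Avis, K. Fukuda. *Reverse search for enumeration.* Discrete Applied Mathematics 65 (1996).
9. S. Tsukiyama, M. Ide, H. Ariyoshi, I. Shirakawa. *A new algorithm for generating all the maximal independent sets.* SIAM Journal on Computing 6 (1977).
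10. T. Uno. *Two general methods to reduce delay and change of enumeration algorithms.* Technical report, National Institute of Informatics, 2003.
11. N. D. Roussopoulos. *A max{m,n} algorithm for determining the graph H from its line graph G.* Information Processing Letters 2 (1973).
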